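# The Early Universe as a Neutrino Calorimeter: A Limit on Top-Down Scenarios for All Decay Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on the energy released by topological defects rest on the accompanying γ-rays, and sources that emit only neutrinos largely escape them. We show that at redshifts $z\gtrsim300$ the Universe converts into photons and electrons at least a quarter of the energy that neutrinos carry in excess of $1.9\times10^{24}(1+z)^{-1}$ eV. This holds for any flavor and spectrum. The Planck limit on ionizing radiation then bounds the present power of a scaling source by $Q_0\le5\times10^{-25}f_c^{-1}\,{\rm eV\,cm^{-3}\,s^{-1}}$. Here $f_c$, which we estimate to be about 1/2, is the fraction of an electromagnetic cascade that is not lost to neutrinos. The bound covers every Standard Model final state, counting primary neutrinos above $10^{23}$ eV, and does not weaken with the mass of the decaying particle. For neutrino sources at or above the Grand Unification scale it is stronger than the limits from direct searches and from the diffuse γ-ray background.

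## 1 Introduction

Cosmic rays have been detected beyond $10^{20}$ eV, and decays of superheavy "X" particles were long a candidate for their origin. Photon searches have since shown that such top-down scenarios do not supply the bulk of the observed flux [1]. They remain one of the few probes of physics near the Grand Unification (GUT) scale, and the question is now how much energy they can release.

The usual answer comes from γ-ray astronomy. For topological defects in the scaling regime, the EGRET background limited the present electromagnetic (EM) power to about $3\times10^{-23}\,{\rm eV\,cm^{-3}\,s^{-1}}$ [2]. Fermi data have lowered this by one to two orders of magnitude [3].

These limits assume that the source makes photons or electrons. X particles decaying only into neutrinos were proposed as an exception [4]. A direct decay of this kind still radiates weak bosons [5]. However, neutrinos produced at low virtuality, for example through light boosted intermediate particles or from a hidden sector [6], need not be accompanied by anything.

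Such sources have been constrained in two ways. Their neutrinos make γ-rays on the relic neutrino background at late times [6, 7], and they can be searched for directly. Direct limits between $10^{16}$ and $10^{26}$ eV were recently combined in Ref. [8], and improved below $10^{21}$ eV in Ref. [9]. Both methods lose power at GUT energies.

We use a third method. Around recombination the Universe is opaque to these neutrinos, and the cosmic microwave background (CMB) is very sensitive to their reaction products.

Several ingredients are known. Absorption at high redshift was studied in Refs. [10, 11, 12]. Scattering of injected neutrinos on thermal ones has been used to constrain lighter relics [13]. CMB ionization limits have been applied to radiation emitted in the decay of superheavy relics [14] and by superconducting strings [15]. New here, to our knowledge, are a lower bound on the conversion efficiency that needs no cascade simulation, and the resulting limit on sources that are themselves invisible. The former is derived in the next section and the latter in the third.

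## 2 Propagation of Ultra-High Energy Neutrinos: Analytic Bounds

We take a flat Universe with $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_mh^2=0.143$, age $t_0=4.35\times10^{17}$ s and present dark matter density $\rho_{\rm DM}=1.26\times10^3\,{\rm eV\,cm^{-3}}$. The scale factor is $a=1/(1+z)$. At early times

$$
t=2.745\times10^{12}\,{\rm s}\,\left[(b-2)\sqrt{1+b}+2\right],\qquad b=3400\,a . \tag{1}
$$

Each of the six relic neutrino species has density $n=56\,a^{-3}\,{\rm cm^{-3}}$ and temperature $T=1.676\times10^{-4}a^{-1}$ eV. The CMB has density $7.33\,n$ and temperature $1.40\,T$. We neglect neutrino masses, since the mean relic momentum is 0.5 eV at $z=1000$.

We include all tree-level $2\to2$ reactions on these two backgrounds. A reaction is called *invisible* if its final state consists of two neutrinos, and *visible* otherwise.

### 2.1 Interaction Rates

Let $y=s/M_Z^2$, $r=M_W^2/M_Z^2=0.777$, $\gamma=\Gamma_Z/M_Z=0.0274$ and $D=(1-y-i\gamma)^{-1}$. Define

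$$
F(y)=\int_0^y\frac{(1-v/y)^2}{(1+v)^2}\,dv=1+\frac2y-\frac{2(1+y)}{y^2}\ln(1+y),
$$

which increases from 0 to 1. In units of $\sigma_0=G_F^2M_Z^2/2\pi=7.01\times10^{-35}\,{\rm cm^2}$, and for flavors $\beta\ne\alpha$, the cross sections are [16]:

| Reaction | $\sigma/\sigma_0$ |
|---|---|
| $\nu_\alpha\nu_\beta\to\nu_\alpha\nu_\beta$ | $y/(1+y)$ |
| $\nu_\alpha\nu_\alpha\to\nu_\alpha\nu_\alpha$ | $y/(1+y)+\ln(1+y)/(1+y/2)$ |
| $\nu_\alpha\bar\nu_\beta\to\nu_\alpha\bar\nu_\beta$ | $F(y)$ |
| $\nu_\alpha\bar\nu_\beta\to\ell_\alpha\bar\ell_\beta$ | $4rF(y/r)$ |
| $\nu_\alpha\bar\nu_\alpha\to\nu_\beta\bar\nu_\beta$ | $y\lvert D\rvert^2/3$ |
| $\nu_\alpha\bar\nu_\alpha\to$ hadrons | $10.1\,y\lvert D\rvert^2/3$ |

When all four flavors are equal, the $s$- and $t$-channel amplitudes add, and $\sigma/\sigma_0=\int_0^1dv\,y(1-v)^2|A|^2$. For the final state $\nu_\alpha\bar\nu_\alpha$ one has $A=D+(1+vy)^{-1}$. For left-handed $\ell_\alpha\bar\ell_\alpha$ one has $A=2g_LD+2(1+vy/r)^{-1}$, with $g_L=-0.27$.

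The first of these obeys $|A|^2\le2|D|^2+2(1+vy)^{-2}$. Also, $\ln(1+y)/(1+y/2)\le0.56$. Summing over the six targets therefore gives

$$
\sigma_{\rm inv}\le7.6\,\sigma_0+0.4\,\sigma_{\rm had}. \tag{2}
$$

In the second amplitude the interference is constructive for $y\ge1$. Hence the charged lepton cross section, summed over targets, is at least $12rF(y/r)\,\sigma_0$ for $y\ge1$.

On CMB photons the reaction $\nu\gamma\to\ell W$ has, with $u=M_W^2/s$, the cross section [11]

$$
\sigma_{\nu\gamma}=\sqrt2\,\alpha G_F\Big[2(1-u)(1+2u^2+u^2\ln u)+u(1-2u+2u^2)\ln\frac{M_W^2(1-u)^2}{m_\ell^2u}\Big].
$$

The second term is positive above threshold, and $1+2u^2+u^2\ln u>0.99$. Thus $\sigma_{\nu\gamma}\ge1.32\,\sigma_0(1-u)$ for every flavor.

For a neutrino of energy $E$, put $x=4ET/M_Z^2$. Its rate on one relic species is

$$
\Gamma=\frac{4n}{3\zeta(3)}\int_0^\infty dw\,w\ln(1+e^{-w})\,\sigma(y=xw). \tag{3}
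$$

For photons the normalized weight is $-w\ln(1-e^{-w})/\zeta(3)$, and $y=1.40\,xw$. We write the hadronic, charged lepton and photon rates as $n\sigma_0$ times $R_Z$, $R_\ell$ and $R_\gamma$, and bound each from below.

The narrow-width value of $R_Z$ is $429\,x^{-2}\ln(1+e^{-1/x})$. The interval $|y-1|\le1/2$ alone supplies more than 95% of this, so

$$
R_Z\ge400\,x^{-2}\ln(1+e^{-1/x}).
$$

The right side has a single maximum in $x$.

The weight in Eq. (3) gives probabilities 0.158, 0.329 and 0.438 to the intervals $[\tfrac12,1]$, $[1,2]$ and $[2,\infty)$ of $w$. Since $F$ increases, for $x\ge2$

$$
R_\ell\ge9.32\,\big[0.158\,F(x/2r)+0.329\,F(x/r)+0.438\,F(2x/r)\big].
$$

The photon weight has $\langle1/w\rangle=\zeta(2)/\zeta(3)$, so that $\langle u\rangle=0.76/x$ and

$$
R_\gamma\ge9.67\,(1-0.76/x).
$$

Evaluating these three expressions at the ends of each interval gives the following lower bounds.

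| $x$ | $R_Z$ | $R_\ell$ | $R_\gamma$ | sum | $0.6R_Z+R_\ell+R_\gamma$ |
|---|---|---|---|---|---|
| 0.15 to 3 | 22 | 0 | 0 | 22 | 13.2 |
| 3 to 5 | 9.5 | 4.5 | 7.2 | 21.2 | 17.4 |
| 5 to 10 | 2.5 | 5.3 | 8.2 | 16.0 | 15.0 |
| above 10 | 0 | 6.3 | 8.9 | 15.2 | 15.2 |

The omitted channels, such as boson pair production, are visible and only increase the visible rate $\Gamma_{\rm vis}$.

The value $x=0.15$ corresponds to the energy

$$
E_1=1.86\times10^{24}\,a\ {\rm eV}. \tag{4}
$$

For all $E\ge E_1$, the table and Eq. (2) give $\Gamma_{\rm vis}\ge15\,n\sigma_0$ and $\Gamma_{\rm vis}-\Gamma_{\rm inv}\ge5.6\,n\sigma_0$. At $t=10^{14}$ s, or $z\simeq290$, the Hubble rate satisfies $2H=4.4\,n\sigma_0$, and $H/n$ is smaller at earlier times. Therefore, for $E\ge E_1$ and $t\le10^{14}$ s,

$$
\Gamma_{\rm vis}\ge\Gamma_0\equiv15\,n\sigma_0=1.77\times10^{-21}a^{-3}\,{\rm s^{-1}},\qquad
\Gamma_{\rm vis}\ge\Gamma_{\rm inv}+2H. \tag{5}
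$$

These inequalities hold for each flavor of neutrino and antineutrino, so oscillations do not affect them.

### 2.2 Electromagnetic Yields

Every product of a visible reaction passes on average at least a quarter of its energy to photons and electrons. This follows from standard decay kinematics and branching ratios [17].

Electrons and neutral pions pass on all of their energy. A muon passes on between 0.30 and 0.40, depending on its helicity, and a charged pion passes on 0.265.

For a quark jet the fraction is close to 1/2 [6, 18], and we use only that it exceeds 0.4. The hadronic decays of $W$, $Z$ and Higgs bosons then already give more than $0.67\times0.4>1/4$. The top quark is covered by $t\to bW$.

The least favorable lepton is a left-handed $\tau$. For each of its main decay modes we multiply the branching ratio, the mean energy fraction of the visible products, and their EM yield:

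| Mode | Contribution |
|---|---|
| $e$ | $0.178\times0.40=0.071$ |
| $\mu$ | $0.174\times0.40\times0.30=0.021$ |
| $\pi^\pm$ | $0.108\times0.34\times0.265=0.010$ |
| $\pi^\pm\pi^0$ | $0.255\times0.53\times0.63=0.085$ |
| $\pi^\pm2\pi^0$ | $0.093\times0.70\times0.75=0.049$ |
| $3\pi^\pm$ | $0.090\times0.70\times0.265=0.017$ |
| $4\pi$ | $0.056\times0.75\times0.45=0.019$ |

The sum is 0.27. For a right-handed $\tau$ it is 0.28.

An unstable particle may scatter on the CMB before it decays. It then passes energy to photons, electrons and pions, which respects the same minimum. We treat all these steps as instantaneous on the Hubble scale.

### 2.3 Energy Balance

Consider a homogeneous source that injects $q(E,t)$ neutrinos per unit volume, time and energy. Let $Q_{\rm EM}(t)$ be the power per volume that their reactions deliver to photons and electrons, and write $(v)_+=\max(v,0)$.

*For any spectrum, flavor composition and history, and any $t_1<t_2\le10^{14}$ s,*

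$$
\int_{t_1}^{t_2}dt\,a^4Q_{\rm EM}\ \ge\ \int_{t_1}^{t_2}dt\,a^4\chi(t)\int dE\,q\,\frac{(E-E_1)_+}{4},\qquad
\chi(t)=1-e^{-\int_t^{t_2}\Gamma_0\,dt'} . \tag{6}
$$

To prove this, assign to each neutrino the quantity $\psi(E)=(E-E_1)_+/4$. Let $V(t)$ be the sum of $a\psi$ over the neutrinos in a unit comoving volume. The source increases $V$ at the rate $S=a^4\int dE\,q\,\psi$. A neutrino below $E_1$ has nothing to lose. One above $E_1$ can lower $V$ in three ways.

1. *Expansion.* The product $aE$ is constant, while $aE_1\propto a^2$. Thus $a\psi$ falls at the rate $2HaE_1/4$.

2. *Invisible reactions.* The energy is divided as $E=E'+E''$, the target energy being negligible. Since $\psi(E')+\psi(E'')\ge(E-2E_1)/4$, the loss is at most $aE_1/4$, however the energy is shared.

3. *Visible reactions.* The loss is at most $a(E-E_1)/4$, because secondary neutrinos contribute non-negatively to $V$. By Sec. 2.2, the mean EM energy produced is at least $E/4$.

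Let $P=a^4Q_{\rm EM}$. The mean contribution of this neutrino to $P+\dot V$ is at least

$$
\frac a4\Big[\Gamma_{\rm vis}E-\Gamma_{\rm vis}(E-E_1)-\Gamma_{\rm inv}E_1-2HE_1\Big]
=\frac{aE_1}{4}\big(\Gamma_{\rm vis}-\Gamma_{\rm inv}-2H\big),
$$

which is non-negative by Eq. (5). Its contribution to $P$ alone is at least $\Gamma_0a\psi$. Summing over all neutrinos gives

$$
P\ge S-\dot V,\qquad P\ge\Gamma_0V. \tag{7}
$$

Multiply the first inequality by $\chi$ and the second by $1-\chi$, and add them. Since $\dot\chi=-\Gamma_0(1-\chi)$, the result is

$$
P\ge\chi S-\frac{d}{dt}(\chi V).
$$

Integrating, with $\chi(t_2)=0$ and $V(t_1)\ge0$, proves Eq. (6).

The argument covers any number of elastic scatterings and needs no differential cross section. The constant 1/4 is not optimal, because the secondary neutrinos from visible reactions were discarded.

## 3 Top-Down Scenarios

X particles of mass $m_X$ are conventionally taken to be produced at the rate $\dot n_X=\kappa m_X^pt^{-4+p}$ [19]. The power per volume is then

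$$
Q(t)=Q_0\,(t/t_0)^{p-4}. \tag{8}
$$

The main case is $p=1$, which describes a scaling network of defects. We consider $0\le p\le1$, with the source active from well before recombination.

In $Q$ we count all primary Standard Model decay products, except neutrinos below $E_{\min}=10^{23}$ eV. The decay mode and spectrum are otherwise arbitrary.

### 3.1 Limit on the Energy Release

Turning Eq. (6) into a number requires three inputs.

The first is a published CMB limit. Energy injected after recombination raises the residual ionization and changes the anisotropies [20]. For a relic of lifetime $\tau=10^{13}$ s, the allowed abundance is quoted in Ref. [14] as about $2\times10^{-10}$ of the dark matter, with about half of the energy released in EM form. We therefore take the history

$$
Q_*(t)=\frac{\xi\rho_{\rm DM}}{\tau}\,a^{-3}e^{-t/\tau},\qquad \xi=10^{-10}, \tag{9}
$$

as the boundary of the excluded region. Our limits are proportional to $\xi$.

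As a check, Planck bounds the annihilation parameter by $3.2\times10^{-28}\,{\rm cm^3\,s^{-1}GeV^{-1}}$ [21]. With the high energy deposition efficiency 0.4 [22], this excludes the history $1.3\times10^{-30}a^{-6}\,{\rm eV\,cm^{-3}\,s^{-1}}$. Eq. (9) exceeds that history by a factor of about 2 to 2.7 throughout $600\le z\le1200$.

The second input is an assumption on the CMB response. We divide $t\le10^{14}$ s into bins with $t_2=3t_1/2$, about 30% wide in redshift. We regard a history as excluded if $\int dt\,a^4Q_{\rm EM}$ exceeds the value for Eq. (9) in every bin. This assumes that more ionizing energy gives a larger signal, and that structure within a bin is not resolved. The published weighting function, a single broad peak in redshift, supports both assumptions [22]. The fraction $e^{-10}$ of the relics in Eq. (9) that decay after $10^{14}$ s is negligible.

The third input concerns the EM cascade. At the highest energies it is driven by double pair production, with cross section $6.45\,\mu$b, and by bremsstrahlung processes of the same order in $\alpha$ [23]. At $z=1000$ their time scale is of order $10^7$ s.

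Let $f_c$ be the fraction of the cascade energy that reaches the TeV range, where the CMB limits are computed. The usual extrapolation to higher energies sets $f_c=1$ [22]. Muon pair production, however, diverts up to about 30% into neutrinos [24].

Hadron production adds a further loss. It makes up roughly 8% of photon collisions and loses half of their energy. Between $10^{22}$ eV and the hadronic threshold we count roughly 4 to 14 successive collisions, which suggests $f_c\simeq0.4$ to $0.6$. This is an estimate, not a bound, and we keep $f_c$ explicit.

We now apply Eq. (6) to one bin. For $p\le1$ the product $a^4Q$ decreases with time, because $d\ln a/d\ln t\le2/3$. The function $1-e^{-\Gamma_0(t_2)(t_2-t)}$ is a lower bound on $\chi$ and also decreases.

By Chebyshev's integral inequality, the mean of the product of two decreasing functions is at least the product of their means. Hence

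$$
\int_{t_1}^{t_2}dt\,a^4Q_{\rm EM}\ge\frac{g(t_2)}4\int_{t_1}^{t_2}dt\,a^4Q, \tag{10}
$$

where

$$
g(t)=\Big(1-\frac{E_1(t)}{E_{\min}}\Big)\Big(1-\frac{1-e^{-k}}{k}\Big),\qquad k=\frac{\Gamma_0(t)\,t}{3}.
$$

Primary products other than neutrinos yield at least 1/4 without delay, and $g\le1$. Eq. (10) therefore holds for any mixture of final states.

The function $g$ decreases with time, and $t_2\le3t/2$ for every $t$ in the bin. The source is thus excluded if $f_c\,g(3t/2)\,Q(t)/4>Q_*(t)$ for all $t\le10^{14}$ s. An allowed source must satisfy

$$
f_cQ_0\le\max_t\Big[L(t)\Big(\frac t{t_0}\Big)^{1-p}\Big],\qquad
L(t)=\frac{4Q_*(t)}{g(3t/2)}\Big(\frac t{t_0}\Big)^3. \tag{11}
$$

Eqs. (1), (4), (5) and (9) give the following values, with $L$ in units of $10^{-25}\,{\rm eV\,cm^{-3}\,s^{-1}}$.

| $t/10^{13}$ s | 0.5 | 1 | 1.5 | 2 | 3 | 5 |
|---|---|---|---|---|---|---|
| $1+z$ | 1794 | 1198 | 941 | 791 | 618 | 451 |
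| $g(3t/2)$ | 0.91 | 0.85 | 0.79 | 0.74 | 0.65 | 0.52 |
| $L$ | 2.9 | 4.6 | 4.8 | 4.4 | 3.0 | 0.9 |

For $p=1$ the maximum is $4.9\times10^{-25}\,{\rm eV\,cm^{-3}\,s^{-1}}$, reached near $1.4\times10^{13}$ s. For $p=0$ it is $2.2\times10^{-29}\,{\rm eV\,cm^{-3}\,s^{-1}}$, reached near $2.5\times10^{13}$ s.

The logarithm of the maximum is convex in $p$. For $0\le p\le1$ we therefore obtain our main result,

$$
\boxed{\,Q_0\le5\times10^{-25}\,f_c^{-1}\,\big(5\times10^{-5}\big)^{1-p}\ {\rm eV\,cm^{-3}\,s^{-1}}\,} \tag{12}
$$

It does not depend on $m_X$, the fragmentation function, or the present radio background and magnetic fields. For $p$ well below 1, nucleosynthesis may give stronger limits.

For $p=1$ one has $Q=\kappa m_X^2t^{-3}$, and Eq. (12) becomes

$$
\sqrt\kappa\;m_X\le2.7\times10^{13}f_c^{-1/2}\ {\rm GeV}. \tag{13}
$$

For $f_c=1/2$, the total power of a source emitting *only neutrinos* is limited to a level 30 times below the limit of Ref. [2] on the *electromagnetic* power.

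### 3.2 Predicted Fluxes

Take $p=1$ and neutrinos injected at a single energy $E_X$, for example $E_X=m_X/2$. Those observed at energy $E$ were emitted at $a=E/E_X$. Their all-flavor flux before absorption is $E^2\Phi=c\,a^4Q/(4\pi H)$.

The combination $a^3Q/(HQ_0t_0)$ equals 0.96 in the matter era and 1.05 today. To within about 5%, therefore,

$$
E^2\Phi(E)\le\frac{c\,t_0Q_0}{4\pi}\frac E{E_X}\le5\times10^{-7}f_c^{-1}\,\frac{E}{E_X}\ {\rm GeV\,cm^{-2}\,s^{-1}sr^{-1}} \tag{14}
$$

for unscattered neutrinos with $E\le E_X$. By energy conservation, the total neutrino energy flux, including secondaries, is at most about $5\times10^{-7}f_c^{-1}\,{\rm GeV\,cm^{-2}\,s^{-1}sr^{-1}}$. This last statement holds for any injection spectrum above $E_{\min}$.

We now compare with the other methods. These comparisons are estimates, and we have not folded Eq. (14) with the tabulated exposures of Ref. [8].

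At the highest energies the direct limits come from radio observations of the Moon [8]. A perfectly absorbing and fully observed Moon would have given an exposure of $2\times10^{23}\,{\rm cm^2\,s\,sr}$ in the 46.7 hours of the NuMoon search [25]. The published limit, of order $10^{-5}\,{\rm GeV\,cm^{-2}\,s^{-1}sr^{-1}}$ near $10^{25}$ eV, corresponds to about 1% of this. Other aperture calculations give less [26].

Taking 1% over three e-folds in energy and requiring fewer than 2.3 events, we find

$$
Q_0\lesssim4\times10^{-24}\,\frac{E_X}{10^{25}\,{\rm eV}}\ {\rm eV\,cm^{-3}\,s^{-1}}\qquad\text{(lunar searches)}. \tag{15}
$$

For $f_c$ between 1/2 and 1, Eq. (12) is stronger than this by a factor of 4 to 8 at $m_X=2\times10^{16}$ GeV. At $m_X=2\times10^{17}$ GeV the factor is 40 to 80, and there Eq. (12) would remain stronger even for $f_c=0.1$. Below $E_X$ of a few times $10^{24}$ eV the direct searches are comparable or better, and we claim no improvement.

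The indirect methods suffer from the transparency of the late Universe. Away from the $Z$ resonance, the optical depth per Hubble time is about $2\times10^{-3}(1+z)^{3/2}$. Energy released earlier is strongly redshifted, so only one or two percent of $Q_0t_0$ reaches the present γ-ray background. A cascade energy density below $5.8\times10^{-7}\,{\rm eV\,cm^{-3}}$ [3] then gives $Q_0\lesssim10^{-22}\,{\rm eV\,cm^{-3}\,s^{-1}}$. This is about a hundred times weaker than Eq. (12).

Secondary neutrinos between $10^{18}$ and $10^{20}$ eV carry roughly $10^{-3}Q_0t_0$ per e-fold. A dedicated analysis of present data might use them to reach $10^{-23}\,{\rm eV\,cm^{-3}\,s^{-1}}$, still about ten times weaker than Eq. (12).

## 4 Conclusions

Before $z\simeq300$, neutrinos of extreme energy cannot keep their energy hidden. The energy balance of Eq. (6) follows from Standard Model cross sections and decay yields, for any source history. Combined with the CMB, it limits scaling top-down sources to about $10^{-24}\,{\rm eV\,cm^{-3}\,s^{-1}}$, even if they emit only neutrinos above $10^{23}$ eV.

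The numerical limit relies on the published bound of Eq. (9), on our assumption about the CMB response, and on the factor $f_c$. A cascade simulation and a full likelihood analysis would determine these more precisely.

The limit does not apply to sources that switch on late, or to sterile states that become active only long after recombination. A neutrino flux above Eq. (14) in future lunar observations would therefore point away from a scaling network that emits Standard Model particles.
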